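\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\epsilon}
\def\l{\lambda}
\def\mw{\mu_n^{\rm WKB}}
\def\En{\mathcal E}
\def\K{\mathcal K}
\def\Lg{\mathcal L}
\def\jx{\langle x\rangle}

\title[Semiclassical WKB down to the origin]{Semiclassical scattering data of the non-self-adjoint Dirac operator down to the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semiclassical scattering data of the non-self-adjoint Dirac operator with a single-lobe potential $A$ on the whole spectrum, including the neighbourhood of the origin. For even potentials with regular tails, the Bohr-Sommerfeld rule holds for all eigenvalues with error $o(\e)$ if and only if $AA''/A'^2\to1$ at infinity. A weak form of this condition is necessary with no regularity assumption on the tails. We also prove a sharp bound valid for every single-lobe potential, determine the eigenvalue error near the origin for power and stretched exponential tails, and find the scale at which reflection ceases to be small. In particular, the geometric hypotheses of Fujii\'e and Kamvissis are not needed for the estimates that enter the soliton ensemble approximation of the focusing NLS equation.
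\end{abstract}
\maketitle

\section{Introduction: Motivation}

The focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\e\psi_t+\tfrac{\e^2}2\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(x,0)=A(x),
\end{equation}
is solved by inverse scattering for a non-self-adjoint Dirac operator with potential $A$ \cite{ZS}. For bell-shaped $A$, the limit $\e\to0$ was analysed in \cite{KMM} after two changes in the scattering data. The reflection coefficient is discarded, and the eigenvalues $i\mu_n$ are replaced by the roots $i\mw$ of the Bohr-Sommerfeld rule. The limiting equations are elliptic, so one needs to know how large these changes are. The delicate point is the origin of the spectral plane, where the eigenvalues meet the continuous spectrum and the turning points escape to infinity.

For analytic $A$, Fujii\'e and Kamvissis \cite{FK} proved the rule with error $O(\e^2)$, and the exponential smallness of the reflection coefficient, away from the origin. Near the origin they require two further hypotheses, (A4) and (A5), on the image of a complex domain under the action integral. For tails $|x|^{-d}$ they obtain $\mu_n-\mw=o(\e)$ when $\mu_n\ge\e^\alpha$ with $\alpha<d/(d+1)$. For tails $e^{-|x|^\sigma}$ the range is $\alpha<1$. In both cases reflection is controlled for $|\l|\ge\e^\alpha$, $\alpha<1$. Hatzizisis and Kamvissis \cite{HK,HK2} treated finitely smooth potentials, with error $O(\e^{5/3})$ away from the origin. These results are surveyed in \cite{FHK}. For self-adjoint problems, Dong, Miller and Young \cite{DMY} proved the rule with error $O(\e^2)$ down to the bottom of a well, away from the continuous spectrum.

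None of these works covers all the eigenvalues. Our aim is to decide whether the rule holds for all of them, with an error small compared with their spacing. The answer depends on the tails of $A$: they must be locally exponential (Theorem \ref{iff}). The rule therefore holds for $e^{-x^2}$ and fails for $(1+x^2)^{-1}$. For power tails it is restored by a correction that depends only on the exponent and on one scaled variable (Theorem \ref{main}).

Our lower bounds also correct a statement in the literature. It is asserted in \cite{HK}, in the form given in \cite[\S3]{FHK}, that $\mu_n-\mw=O(\e^{5/3}/|\log\e|)$ for $\mu_n\ge\e^b$ and any $b<5/3$, for a class containing both families of tails. By Corollary \ref{corev} this cannot hold on the whole of that range for $e^{-x^2}$, nor for tails $|x|^{-d}$ with $d>5/2$. For the Gaussian, the computations of \cite{KLL} suggested the rate $\e^2$. That rate holds away from the origin, but the largest error has exact order $\e/\sqrt{\log(1/\e)}$.

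We work with Pr\"ufer angles, and our main tool is an exact formula for the variation of the phase error when the tail is deformed to an exponential one. Several ideas have antecedents for the Schr\"odinger operator. Tail-dependent corrections to the rule near a threshold are familiar in physics \cite{FR}. A Bessel model for exponential tails was used in \cite{CDST}, and logarithmic phase bounds for monotone potentials appear in \cite{BC}. We also use Olver's transformation for two turning points \cite{O}, an iteration of the type introduced by Neishtadt \cite{Ne}, and P\'olya peaks from the theory of regular variation \cite{BGT}.

Section 2 contains the statements and section 3 the method. The reflection coefficient is treated in section 4 and the eigenvalues in section 5. Section 6 returns to \eqref{nls}. An estimate on the Liouville transformation is proved in the appendix.

\section{Assumptions and results}

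We consider
$$
L=\begin{pmatrix}-\frac\e i\frac d{dx}&-iA(x)\\[3pt]-iA(x)&\frac\e i\frac d{dx}\end{pmatrix},\qquad\e>0.
$$
The symbols $\lesssim$, $\asymp$, $c$, $C$ refer to positive constants independent of $\e$, $n$ and the spectral parameter, and $\jx=(1+x^2)^{1/2}$. The first of the following assumptions is always in force.

\begin{description}
\item[(H1)] $A\in C^1(\R)\cap L^1(\R)$, $A>0$ and $xA'(x)\le0$. We put $A_0=A(0)$.
\item[(H2)] For some $\rho_0,\tau>0$, $A$ is holomorphic in $D_0=\{|{\rm Im}\,x|<\rho_0\langle{\rm Re}\,x\rangle\}$, and $|A(x)|\lesssim(1+|x|)^{-1-\tau}$ there.
\item[(H3)] $A$ is $C^4$ on $\R$ and $C^5$ near $0$, $A'(x)\ne0$ for $x\neq0$, and $A''(0)<0$.
\item[(H4)] The function $\gamma=1-AA''/A'^2$ satisfies $\limsup_{|x|\to\infty}|\gamma|<1$, and $\gamma'A/A'$ is bounded for large $|x|$.
\end{description}

Conditions (A1), (A2) of \cite{FK} imply (H1) and (H2). Condition (H4) is what we mean by regular tails.

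Under (H3) and (H4), fix a small $\mu_*>0$. For $\mu\le\mu_*$ let $\ell_\pm(\mu)$ be the value of $|A/A'|$ at the point of $\R_\pm$ where $A=\mu$. Then $\gamma_\pm(\mu):=\mu\ell_\pm'(\mu)/\ell_\pm(\mu)$ is the value of $\gamma$ at that point. We extend $\ell_\pm$ to all $\mu>0$, constant for large $\mu$, in such a way that
$$
|\gamma_\pm|\le\gamma_0<1,\qquad|\mu\gamma_\pm'|\le C_0 .
$$
With $\eta=(1-\gamma_0)/3$ we set
$$
\nu_\pm(\mu)=\mu\ell_\pm(\mu),\quad\nu=\min(\nu_+,\nu_-),\quad
\gamma^*(\mu)=\sup_{m>0,\ \pm}\min\Big(\frac m\mu,\frac\mu m\Big)^\eta|\gamma_\pm(m)|.
$$
The functions $\nu_\pm$ increase and tend to $0$ with $\mu$. The signs $\pm$ are omitted when $A$ is even. Finally, the action integral is
$$
S(\mu)=\int_\R\big(A(x)^2-\mu^2\big)_+^{1/2}dx,\qquad S(0)=\|A\|_{L^1}.
$$

We begin with real $\l$. The reflection coefficient is $R=b/a$, where the scattering coefficients satisfy $|a|^2+|b|^2=1$. Thus $R$ is small exactly when $b$ is. Since $|b|$ is even in $\l$, we take $\l>0$. The first result needs no hypothesis on complex turning points.

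\begin{theorem}\label{ref1}
Assume (H1), (H2), and let $\Lg=\log(e+1/\l)$. For all $\l,\e>0$,
$$
|b(\l,\e)|\le C\Lg^3\exp\Big(-\frac{c\l}{\e\Lg^2}\Big).
$$
\end{theorem}

For regular tails, reflection sets in at the scale $\nu(\l)\asymp\e$.

\begin{theorem}\label{ref2}
Assume (H1), (H3), (H4). Then $|b(\l,\e)|\le C\e/\nu(\l)$ for $0<\l\le1$. If $\e\to0$ and $\nu_\pm(\l)/\e\to0$ for both signs, then $|b(\l,\e)|=|\sin(S(0)/\e)|+o(1)$.
\end{theorem}

We turn to the eigenvalues. Klaus and Shaw \cite{KS} proved that they are purely imaginary for every bounded, piecewise smooth, nonnegative, integrable potential with a single lobe, hence under (H1). Those in the upper half-plane are $i\mu_0,i\mu_1,\dots$ with $A_0>\mu_0>\mu_1>\dots$. There is one for each $n\ge0$ such that $(n+\frac12)\pi\e<S(0)$; see \cite{KS2} and section 3.1. For these $n$ we define $\mw$ and the phase error $E_n$ by
$$
S(\mw)=(n+\tfrac12)\pi\e,\qquad S(\mu_n)=(n+\tfrac12)\pi\e+\e E_n .
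$$
In the notation of \cite{FK}, $m(\mu_n,\e)=-e^{-2iE_n}$.

\begin{theorem}\label{univ}
Assume (H1).

(i) For all $\e$ and $n$ we have $|E_n|\le\log(S(0)/\e)+4$. On the class (H1), no bound $c\log(S(0)/\e)+C$ with absolute constants $c<1$ and $C$ is valid.

(ii) If $A\in C^4(\R)$ and $A''$ is bounded, in particular under (H2), then $\sum_n|\mu_n-\mw|\to0$ as $\e\to0$.
\end{theorem}

The next two theorems are our main results.

\begin{theorem}\label{main}
Assume (H1), (H3), (H4).

(i) For all $\e$ and $n$,
$$
|E_n|\le C\min\Big\{\gamma^*(\mu_n)+\e,\ \frac\e{\nu(\mu_n)}\Big\}.
$$

(ii) For each $d>1$ there is a bounded continuous function $\Phi_d\not\equiv0$ on $(0,\infty)$, independent of $A$, with the following property. If $\gamma(x)\to-1/d_\pm$ as $x\to\pm\infty$, with $1<d_\pm<\infty$, then
$$
E_n=-\Phi_{d_+}\big(\nu_+(\mu_n)/\e\big)-\Phi_{d_-}\big(\nu_-(\mu_n)/\e\big)+o(1)
$$
as $\e\to0$, uniformly in $n$.
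\end{theorem}

We say that the rule holds \emph{uniformly} if $\max_n|E_n|\to0$ as $\e\to0$.

\begin{theorem}\label{iff}
Let $A$ be even and satisfy (H1).

(i) Suppose that $A=O(|x|^{-1-\tau})$ on $\R$ for some $\tau>0$ and that the rule holds uniformly. Then, with $\Lambda(x)=A(x)^{-1}\int_x^\infty A$,
\begin{equation}\label{gumbel}
\lim_{x\to+\infty}\frac{A(x+t\Lambda(x))}{A(x)}=e^{-t}\qquad\text{for all }t\in\R.
\end{equation}

(ii) Under (H3) and (H4), the rule holds uniformly if and only if $AA''/A'^2\to1$ at infinity, and this is equivalent to \eqref{gumbel}.
\end{theorem}

Condition \eqref{gumbel} describes the Gumbel domain of attraction, and $\gamma\to0$ is the von Mises condition for it \cite{BGT}.

In the following examples $A$ is even and satisfies (H1) and (H3), and $\varsigma$ is a function with $x^j\varsigma^{(j)}(x)\to0$ as $x\to\infty$ for $0\le j\le3$. The stated properties follow from $\gamma=-(\log A)''/((\log A)')^2$.

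\begin{example}\label{pol}
Let $A=Cx^{-d}e^{\varsigma(x)}$ for large $x$, with $d>1$. Then (H4) holds, $\gamma\to-1/d$ and $\ell(\mu)\asymp\mu^{-1/d}$.
\end{example}

\begin{example}\label{exp}
Let $A=Ce^{-x^\sigma+\varsigma(x)}$ for large $x$, with $\sigma>0$. Then (H4) holds and, as $\mu\to0$,
$$
\ell(\mu)\asymp\Big(\log\frac1\mu\Big)^{\frac1\sigma-1},\qquad\gamma(\mu)=\frac{\sigma-1+o(1)}{\sigma\log(1/\mu)}.
$$
\end{example}

By Cauchy's estimates these contain the two families of \cite{FK} (with $A''(0)<0$). In those families $\varsigma$ is holomorphic and tends to $0$ in a sector around $\R_+$.

\begin{corollary}\label{corref}
In both examples, assume also (H2) and that $\varsigma$ is holomorphic and tends to $0$ in a sector around $\R_+$. Then $|b(\l,\e)|\le Ce^{-c\nu(\l)/\e}$ for $0<\l\le1$.
\end{corollary}

For power tails, reflection is thus exponentially small for $\l\ge\e^\alpha$ whenever $\alpha<d/(d-1)$. By Theorem \ref{ref2} this is false for $\alpha>d/(d-1)$.

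For $k>0$ put
$$
\chi(k)=\frac{\Gamma'}{\Gamma}\Big(k+\frac12\Big)-\log k=\int_0^\infty\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)e^{-kt}dt>0 .
$$

\begin{corollary}\label{corev}
Let $\Delta(\e)=\max_n|\mu_n-\mw|$ and $\e\to0$.

(i) In Example \ref{pol}, $\Delta(\e)\lesssim\e^{\min(2,d/(d-1))}$, and $\Delta(\e)$ is not $o(\e^{d/(d-1)})$.

(ii) In Example \ref{exp}, $\Delta(\e)\lesssim\e(\log\frac1\e)^{-1/\sigma}$. If $\sigma\ne1$ the reverse inequality holds too, and
\begin{equation}\label{digamma}
E_n=\pi\gamma(\mu_n)\,k\chi(k)\,(1+o(1)),\qquad k=\nu(\mu_n)/\e,
\end{equation}
uniformly for $k$ in compact subsets of $(0,\infty)$.

Both lower bounds are attained at eigenvalues with $\nu(\mu_n)\asymp\e$.
\end{corollary}

In particular, the estimate $\mu_n-\mw=o(\e)$ of \cite{FK} holds for \emph{all} eigenvalues in both examples. For power tails this is compatible with the failure of the rule, because the spacing near the origin is itself $o(\e)$.

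\section{Phase method for the Zakharov-Shabat system}

The equation $Lu=\l u$ reads
\begin{equation}\label{zs}
\e u'=\begin{pmatrix}-i\l&A\\-A&i\l\end{pmatrix}u.
\end{equation}
In this section $\l=i\mu$ with $\mu>0$. The substitution $(u_1,u_2)(x)\mapsto(u_2,u_1)(-x)$ replaces $A(x)$ by $A(-x)$, so it is enough to work on $x\le0$.

\subsection{Pr\"ufer angles}
For $u=\varrho(\cos\theta,-\sin\theta)$ we have
\begin{equation}\label{pr}
\e\theta'=A-\mu\sin2\theta,\qquad\e\varrho'=\mu\varrho\cos2\theta.
\end{equation}
The solution that decays at $-\infty$ is the one with $\theta(-\infty)=0$. Put $F=\int_{-\infty}^xA$ and $w(F)=1/A(x)$. With $m=\mu w$ the equation becomes
\begin{equation}\label{mass}
\e\frac{d\theta}{dF}=1-m(F)\sin2\theta,\qquad\theta(0)=0.
\end{equation}

\begin{lemma}\label{cont}
Let $m\ge0$ be finite and nonincreasing for $F>0$. Then \eqref{mass} has a unique solution, which is the limit of the solutions vanishing at $F_1$ as $F_1\to0$. It depends continuously on $\e$ and on $m$ (for a.e.\ convergence), uniformly for bounded $F$. It satisfies $0\le\theta\le F/\e$ for $F\le\pi\e/4$, and $0\le\theta\le\frac12\arcsin(1/m)$ as long as $m\ge1$.
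\end{lemma}

\begin{proof}
Both regions are forward invariant. In the first one the right side of \eqref{mass} is nonincreasing in $\theta$. Hence two solutions lying in $[0,F_1/\e]$ at $F_1$ stay within $F_1/\e$ of each other up to $F=\pi\e/4$. For $F\ge F_1$ the function $m$ is bounded and Gronwall's inequality applies. All assertions follow on letting $F_1\to0$.
\end{proof}

Let $\theta_-$ be the value of $\theta$ at $x=0$, let $\theta_+$ be the same quantity for $A(-x)$, and put $\Theta=\theta_++\theta_-$. Matching at $0$ shows that $i\mu$ is an eigenvalue if and only if $\Theta\in\frac\pi2+\pi\Z$. By Lemma \ref{cont}, $\Theta\to S(0)/\e$ as $\mu\to0$. For $\mu\ge A_0$, comparison with the constant $\pi/4$ gives $0<\Theta<\pi/2$.

Moreover $\Theta$ is strictly decreasing in $\mu$, by the computation of Klaus and Shaw. Indeed, $Au_1=-\e u_2'-\mu u_2$ gives
$$
\frac\e2\varrho(0)^2\partial_\mu\theta_-=\int_{-\infty}^0u_1u_2\,dx=-\frac{\e u_2(0)^2}{2A_0}-\int_{-\infty}^0\Big(\frac{\e A'}{2A^2}+\frac\mu A\Big)u_2^2\,dx<0 .
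$$
There is no boundary term at $-\infty$, since $|u_2|\le\varrho A/\mu$ there. Thus $\mu_n$ is the unique root of $\Theta=(n+\frac12)\pi$.

The functions $q=\varrho\cos(\theta-\frac\pi4)$ and $p=-\varrho\sin(\theta-\frac\pi4)$ satisfy
\begin{equation}\label{pq}
\e q'=(A+\mu)p,\qquad\e p'=-(A-\mu)q.
\end{equation}
Let $\mu<A_0$ and let $x_t$ be the last point of $\R_-$ where $A=\mu$. For $x>x_t$ put
$$
\omega=\sqrt{A^2-\mu^2},\qquad\kappa=\sqrt{\frac{A-\mu}{A+\mu}},\qquad z=\frac1\e\int_{x_t}^x\omega .
$$
Write $q=r\kappa^{-1/2}\cos\varphi$ and $p=-r\kappa^{1/2}\sin\varphi$, with $\varphi$ in the same quadrant as $\theta-\frac\pi4$. Then $\tan(\theta-\frac\pi4)=\kappa\tan\varphi$, and the \emph{defect} $\delta=\varphi-z+\frac\pi4$ satisfies
\begin{equation}\label{defect}
d\delta=-\tfrac12\sin2\varphi\,d\log\kappa,\qquad d\log r^2=\cos2\varphi\,d\log\kappa.
\end{equation}

Let $\delta_\pm$ be the defects at $x=0$ for the two half-lines. The number $S(\mu)/\e+\delta_++\delta_-$ differs from $\Theta$ by less than $\pi$, and it equals $(n+\frac12)\pi$ exactly when $\Theta$ does. Therefore
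\begin{equation}\label{En}
E_n=-\delta_+-\delta_-\qquad\text{at }\mu=\mu_n.
\end{equation}

Put $f=d\log\kappa/dz$. Writing $d\log\kappa=f(d\varphi+\frac12\sin2\varphi\,d\log\kappa)$ and integrating by parts, we get on any interval
\begin{equation}\label{ibp}
\Big|\int e^{2i\varphi}d\log\kappa\Big|\le\sup|f|+\int|df|+\int|f|\,d\log\kappa .
\end{equation}

\begin{lemma}\label{start}
Let $Z(x)=\e^{-1}\kappa(x)\int_{x_t}^x(A+\mu)$. For $x_t<x_1\le x_2\le0$,
$$
|\delta(x_1)|\le\frac\pi4+Z(x_1),\qquad|\delta(x_2)-\delta(x_1)|\le\frac12\log\frac{\kappa(x_2)}{\kappa(x_1)}.
$$
\end{lemma}

\begin{proof}
The second bound follows from \eqref{defect}, because $\kappa$ is monotone. For the first, let $\kappa_1=\kappa(x_1)$ and define $\varphi_1$ by $\tan(\theta-\frac\pi4)=\kappa_1\tan\varphi_1$. Then $\varphi_1(x_t)\in(-\frac\pi2,0]$, and on $[x_t,x_1]$
$$
0\le\e\varphi_1'=\kappa_1^{-1}(A-\mu)\cos^2\varphi_1+\kappa_1(A+\mu)\sin^2\varphi_1\le\kappa_1(A+\mu).
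$$
So $-\frac\pi2<\varphi(x_1)\le Z(x_1)$, while $0\le z(x_1)\le Z(x_1)$.
\end{proof}

\subsection{Deformation of the tail}
Let $\K$ be the set of positive functions $k$ on $\R$ such that $(\log k)'$ is bounded by $\gamma_0$ and has Lipschitz constant at most $C_0$. For $k\in\K$ consider
\begin{equation}\label{model}
\theta_s=k(s)(e^s-\sin2\theta),\qquad\theta(-\infty)=0.
\end{equation}
This is \eqref{pr} with $A$, $\mu$, $dx/\e$ replaced by $e^s$, $1$, $k\,ds$, and we keep the notation of section 3.1. For $s<0$ we define $\omega$ and $\kappa$ with absolute values under the square roots. By \eqref{defect} the limits
$$
\Phi[k]=\delta(+\infty),\qquad r_\infty=r(+\infty)>0
$$
exist. The quantity
$$
\En=(e^s+1)p^2+(e^s-1)q^2=\varrho^2(e^s-\sin2\theta)
$$
satisfies $\En_s=e^s(p^2+q^2)$, and $\En=\omega r^2$ for $s>0$. In this subsection constants depend only on $\gamma_0$ and $C_0$.

\begin{lemma}\label{amp}
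For all $s$ we have $|pq|+\kappa q^2\lesssim r_\infty^2$. For $s\le-1$ we have $|pq|\lesssim r_\infty^2e^{-ck(0)}$.
\end{lemma}

\begin{proof}
Let $s_*=\min(1,k(0)^{-2/3})$. On $[1,\infty)$ the variation of $\log\kappa$ is bounded. On $[s_*,1]$ we have $f=e^s/(k\omega^3)\asymp1/(k(0)s^{3/2})$ and $|f_s|\lesssim f/s$. So \eqref{defect} and \eqref{ibp} give $r\asymp r_\infty$ for $s\ge s_*$, which proves the claim there.

On $[0,s_*]$ we have $p^2\le\En(s_*)\lesssim s_*^{1/2}r_\infty^2$. Hence
$$
|q|\lesssim|q(s_*)|+k(0)s_*^{5/4}r_\infty\lesssim s_*^{-1/4}r_\infty ,
$$
which proves the claim on this interval.

For $s<0$, Lemma \ref{cont} gives $p,q\ge0$ and $\En\ge0$, so that $\kappa q^2\le pq$. Also $(pq)_s=k\big((1+e^s)p^2+(1-e^s)q^2\big)\ge2k\omega\,pq$. Integrating from $s$ to $0$ gives the remaining bounds.
\end{proof}

Put $\|h\|=\sup_se^{-\eta|s|}(|h|+|h'|)$.

\begin{proposition}\label{key}
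For $k,k_0,k_1\in\K$ the following hold.

(i) $|\Phi[k_1]-\Phi[k_0]|\lesssim\|\log(k_1/k_0)\|$.

(ii) $\Phi[k]=0$ if $k$ is constant.

(iii) $|\Phi[k]|\lesssim1/k(0)$.

(iv) Let $k_j\in\K$ with $k_j(0)\to c>0$, let $0\ne t_j\to0$, and suppose that $\|t_j^{-1}\log(k_j/k_j(0))-s\|\to0$. Then $\Phi[k_j]/t_j\to-\frac\pi2c\chi(c)$.
\end{proposition}

\begin{proof}
(i) Let $h=\log(k_1/k_0)$ and $k=k_0e^{th}\in\K$ for $0\le t\le1$. A dot denotes $\partial_t$. Since $(\varrho^2)_s=2k\varrho^2\cos2\theta$, differentiating \eqref{model} gives
\begin{equation}\label{var}
\varrho^2\dot\theta=\int_{-\infty}^shk\En .
\end{equation}
To justify this, impose the initial condition at a finite point and let that point tend to $-\infty$. The convergence is dominated, because $\varrho$ increases and $0\le\En\le e^s\varrho^2$ for $s<0$.

Define
$$
\xi=\frac1\omega\int_0^shk\omega,\qquad g=\frac{e^s\xi}{k(e^{2s}-1)}.
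$$
We have $\xi_s=hk-\xi e^{2s}/(e^{2s}-1)$ and
$$
\En_s-\frac{e^{2s}}{e^{2s}-1}\En=-\frac{e^s}{e^{2s}-1}\big((e^s+1)p^2-(e^s-1)q^2\big)=-\frac{e^s(pq)_s}{k(e^{2s}-1)}.
$$
Together these give
\begin{equation}\label{virial}
hk\En=(\xi\En+g\,pq)_s-g_s\,pq .
\end{equation}

We claim that
\begin{equation}\label{gest}
|g|+|g_s|\lesssim\|h\|e^{-\eta|s|},\qquad|g_{ss}|\lesssim(\|h\|+1)e^{-\eta|s|}.
\end{equation}
For $|s|\le1$, rescaling the integral gives
$$
g=\int_0^1v^{1/2}G(s,v)\,h(sv)\frac{k(sv)}{k(s)}\,dv
$$
with a fixed smooth function $G$, and we may differentiate under the integral. For $|s|\ge1$ we use $k(s')/k(s)\le e^{\gamma_0|s-s'|}$. It gives $|g|\lesssim\|h\|e^{-(1-\eta)s}$ for $s\ge1$ and $|g|\lesssim\|h\||s|e^{-2\eta|s|}$ for $s\le-1$. The derivatives are then estimated from
$$
g_s=\frac{e^sh}{e^{2s}-1}+\Big(1-\frac{k'}k-\frac{3e^{2s}}{e^{2s}-1}\Big)g .
$$
This proves \eqref{gest}.

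Both $\xi\En$ and $g\,pq$ vanish at $-\infty$; for the former use $|\xi|\lesssim\|h\|k(0)e^{(\gamma_0+\eta)|s|}$. For $s>0$ we have $\xi\En=r^2\dot z$. We also have $\varrho^2\dot\theta=p\dot q-q\dot p=r^2\dot\varphi$, because $\kappa$ does not depend on $t$. Hence \eqref{var} and \eqref{virial} give $r^2\dot\delta=g\,pq-\int_{-\infty}^sg_s\,pq$. Integrating in $t$ and letting $s\to\infty$, we obtain
\begin{equation}\label{formula}
\Phi[k_1]-\Phi[k_0]=\int_0^1\Psi_{k_0e^{th}}[h]\,dt,\qquad\Psi_k[h]:=-\frac1{r_\infty^2}\int_\R g_s\,pq\,ds .
\end{equation}
Now (i) follows from \eqref{gest} and Lemma \ref{amp}.

(ii) For constant $k$ put $X=ke^s$ and $J_\pm=J_{k\pm1/2}(X)$. By the Bessel recurrence relations the solution is $u=\sqrt X(J_-,-J_+)$. As $s\to\infty$ we have $\theta=X-k\pi/2+o(1)$ modulo $\pi$, and $z=k(\omega-\arctan\omega)=X-k\pi/2+o(1)$. So $\Phi[k]\in\pi\Z$, and by (i) it does not depend on $k$. For $k=1$, $u_1$ is a multiple of $\sin X$, so $\theta=\frac\pi2+j\pi$ at $X=(j+1)\pi$. This gives $\Phi=0$.

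(iii) Take $k_0\equiv k(0)$ and $k_1=k$, so that $\|h\|\lesssim1$. If $k(0)\le1$, use (i) and (ii). Otherwise use \eqref{formula}, noting that every function on the path has the same value at $0$. The half-line $s\le-1$ contributes $O(e^{-ck(0)})$. On $s\ge-1$ write $pq=(q^2)_s/(2k(e^s+1))$ and integrate by parts. There $k(s)(e^s+1)\gtrsim k(0)$, so Lemma \ref{amp} and \eqref{gest} bound the result by
$$
\frac C{k(0)}\Big(1+\int_{-1}^\infty\frac{e^{-\eta|s|}}{\kappa}\,ds\Big)\lesssim\frac1{k(0)} .
$$

(iv) The paths from $k_j(0)$ to $k_j$ tend to the constant $c$ in $C^1_{\rm loc}$. So $pq/r_\infty^2$ converges pointwise, by Lemma \ref{cont}, \eqref{pr} and \eqref{defect}. By \eqref{formula}, (ii) and dominated convergence, $\Phi[k_j]/t_j\to\Psi_c[s]$.

It remains to compute $\Psi_k[s]$ for constant $k$. Since $pq=O(e^{2ks})$ at $-\infty$, the function $\Psi_k[e^{-\zeta s}]$ is holomorphic for $-1<{\rm Re}\,\zeta<1+2k$, and its derivative at $0$ is $-\Psi_k[s]$. For $1<\zeta<1+2k$, integrating \eqref{virial} with $r_\infty^2=2/\pi$ gives
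\begin{align*}
\Psi_k[e^{-\zeta s}]={}&\frac\pi2k^\zeta\int_0^\infty X^{-\zeta}\big(X(J_-^2+J_+^2)-2kJ_-J_+\big)dX\\
&-k\int_0^\infty e^{-\zeta s}\omega\,ds.
\end{align*}
The last term is a beta integral. For the first we use the formula \cite[\S13.41]{W}, valid for $0<y<\alpha+\beta+1$,
$$
\int_0^\infty\frac{J_\alpha J_\beta}{X^y}dX=\frac{2^{-y}\,\Gamma(y)\,\Gamma(\frac{\alpha+\beta+1-y}2)}{\Gamma(\frac{y+1+\alpha-\beta}2)\Gamma(\frac{y+1-\alpha+\beta}2)\Gamma(\frac{y+1+\alpha+\beta}2)} .
$$
With the duplication formula, the result is
$$
\Psi_k[e^{-\zeta s}]=\frac{\sqrt\pi\,k\,\Gamma(\frac{\zeta-1}2)}{4\,\Gamma(1+\frac\zeta2)}\left(k^\zeta\frac{\Gamma(k+\frac{1-\zeta}2)}{\Gamma(k+\frac{1+\zeta}2)}-1\right).
$$
This continues analytically to $\zeta=0$, where its derivative is $\frac\pi2k\chi(k)$.
\end{proof}

\begin{lemma}\label{link}
Assume (H1), (H3), (H4) and $\mu\le\mu_*/2$. Then the functions $k_\pm(s)=\mu\ell_\pm(\mu e^s)/\e$ belong to $\K$, and $\delta_\pm=\Phi[k_\pm]+O(\e)$.
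\end{lemma}

\begin{proof}
In the variable $s=\log(A/\mu)$, equation \eqref{pr} coincides with \eqref{model} up to the level $A=\mu_*$. Beyond that level we apply \eqref{ibp} to both equations. For \eqref{pr}, $f=\e\mu A'/\omega^3$ on a fixed compact interval where $\omega\gtrsim1$. For \eqref{model}, $|f|+|f_s|\lesssim\e\mu(\mu e^s)^{-2}$ with $\mu e^s\ge\mu_*$. In both cases $\delta$ changes by $O(\e)$.
\end{proof}

\section{Reflection coefficient}

Let $\l>0$, and let $u$ solve \eqref{zs} with $u\sim(e^{-i\l x/\e},0)$ at $-\infty$. Then $|u|=1$, and $|u_2|\to|b|$ at $+\infty$. Put $\Omega=\sqrt{A^2+\l^2}$ and $\beta=\frac12\arctan(A/\l)$. By (H1),
$$
\beta'=\frac{\l A'}{2\Omega^2},\qquad\int_\R|\beta'|\le\frac\pi2 .
$$
In terms of the Pauli matrices, the substitution $u=e^{-i\beta\sigma_1}v$ gives
\begin{equation}\label{adiab}
v'=-\frac{i\Omega}\e\sigma_3v+i\beta'\sigma_1v .
\end{equation}
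For a function $\rho$ let $\mathcal R(\rho)=\rho'-\frac{2i\Omega}\e\rho-i\beta'(1-\rho^2)$. Then
$$
(v_2-\rho v_1)'=\Big(\frac{i\Omega}\e-i\beta'\rho\Big)(v_2-\rho v_1)-\mathcal R(\rho)v_1 .
$$
If $|\rho|\le1$ and $\liminf_{x\to\pm\infty}|\rho|=0$, Gronwall's inequality gives
\begin{equation}\label{resid}
|b|\le e^{\pi/2}\int_\R|\mathcal R(\rho)|\,dx .
\end{equation}
We apply this to the functions
$$
\rho_0=0,\qquad\rho_{j+1}=\frac\e{2i\Omega}\big(\rho_j'-i\beta'(1-\rho_j^2)\big),
$$
for which $\mathcal R(\rho_j)=\frac{2i\Omega}\e(\rho_{j+1}-\rho_j)$.

\begin{lemma}\label{iter}
Suppose that, for each real $x$, $A$ is holomorphic in a disc $|\zeta-x|<2r(x)$ and satisfies $|A(\zeta)-A(x)|\le\Omega(x)/4$ there. Let $M$ be an integrable function with $M(x)\ge\l|A'(\zeta)|/\Omega(x)^2$ for $|\zeta-x|\le r(x)$, and let $\Sigma=\inf_xr(x)\Omega(x)$. Then
$$
|b|\le Ce^{-\Sigma/(6\e)}\int_\R M\,dx .
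$$
\end{lemma}

\begin{proof}
Fix $x$ and write $\Omega_0=\Omega(x)$, $r=r(x)$. On the disc $|A\pm i\l|\ge\frac34\Omega_0$. So $\Omega$ is holomorphic there and $|\Omega|\ge\frac34\Omega_0$. For $|\zeta-x|\le r$ we get $|\beta'|\le\min(M(x),1/(4r))$.

Let $N=\lfloor\Sigma/(4\e)\rfloor$. If $N=0$, use \eqref{resid} with $\rho=0$. Otherwise $\e/(r\Omega_0)\le\frac14$. For $j\le N$ let $d_j$ be the supremum of $|\rho_{j+1}-\rho_j|$ on the disc $|\zeta-x|\le r-4j\e/\Omega_0$. Then $d_0\le\min\big(\frac1{24},\frac{2\e M(x)}{3\Omega_0}\big)$. We have
$$
\rho_{j+1}-\rho_j=\frac\e{2i\Omega}\Big(\frac d{d\zeta}+i\beta'(\rho_j+\rho_{j-1})\Big)(\rho_j-\rho_{j-1}).
$$
By Cauchy's estimate and induction, $|\rho_j|\le2d_0$ on the $j$-th disc and
$$
d_j\le\frac{2\e}{3\Omega_0}\Big(\frac{\Omega_0}{4\e}+\frac1{24r}\Big)d_{j-1}\le\frac12d_{j-1}.
$$
Hence $|\mathcal R(\rho_N)(x)|\le\frac432^{-N}M(x)$ and $|\rho_N(x)|\le\min(1,2\e M(x)/\l)$. Now apply \eqref{resid}.
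\end{proof}

\subsection{Proof of Theorem \ref{ref1}}
For a small $c_0$, $A$ is holomorphic and bounded by a constant on the discs $|\zeta-x|\le c_0\jx$. On the real radius pointing away from the origin, $0<A\le\Omega(x)$ by monotonicity. In the unit disc slit along a radius, the harmonic measure of the circle at a point $\zeta$ is at most $\frac4\pi|\zeta|^{1/2}$. Since $\Omega\ge\l$, the two-constants theorem gives
$$
\log\frac{|A(\zeta)|}{\Omega(x)}\le C\Lg\Big(\frac{|\zeta-x|}{\jx}\Big)^{1/2}.
$$
So $|A|\le e\,\Omega(x)$ on a disc of radius $c\jx/\Lg^2$. By the Schwarz lemma, Lemma \ref{iter} applies with $r=c'\jx/\Lg^2$, and $\Sigma\ge c'\l/\Lg^2$. Cauchy's estimate allows
$$
M=C\min\big(\Lg^2\jx^{-1},\ \l^{-1}\jx^{-2-\tau}\big).
$$
Splitting the integral at $\jx=e+1/\l$ gives $\int M\lesssim\Lg^3$.\qed

\subsection{Proof of Theorem \ref{ref2}}
We have $\rho_1=-\e\l A'/(4\Omega^3)$ and $\mathcal R(\rho_1)=\rho_1'+i\beta'\rho_1^2$. In the tails put $s=\log(A/\l)$. Then
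$$
|\rho_1|=\frac{\e\,e^s}{4\l\ell_\pm(\l e^s)(1+e^{2s})^{3/2}}\lesssim\frac\e{\nu(\l)}e^{-(1-\gamma_0)|s|},\qquad|\partial_s\rho_1|\lesssim|\rho_1|.
$$
On the remaining compact interval, $\rho_1$ and $\rho_1'$ are $O(\e)$. If $\e/\nu(\l)$ is small, \eqref{resid} gives the first assertion. Otherwise it follows from $|b|\le1$.

For the second assertion fix a large $K$, and let $I$ be the interval where $A\ge K\l$. Since $|\gamma_\pm|\le\gamma_0<1$,
$$
\int_{\R\setminus I}A+\int_I(\Omega-A)\le\int_{\R\setminus I}A+\int_I\frac{\l^2}A\lesssim K^2\big(\nu_+(\l)+\nu_-(\l)\big)=o(\e).
$$
So the transfer matrices of \eqref{zs} outside $I$ are diagonal and unitary up to $o(1)$. On $I$ we have $\beta=\frac\pi4+O(1/K)$ and $\int_I|\beta'|=O(1/K)$. By \eqref{adiab} the transfer matrix across $I$ is
$$
e^{-i\pi\sigma_1/4}e^{-i\sigma_3S(0)/\e}e^{i\pi\sigma_1/4}+O(1/K)+o(1).
$$
The off-diagonal entries of the first term have modulus $|\sin(S(0)/\e)|$. Let $K\to\infty$.\qed

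\subsection{Proof of Corollary \ref{corref}}
By Theorem \ref{ref1} we may assume that $\l$ is small. In Example \ref{pol} take $r=c\jx$. In Example \ref{exp} take $r=c\jx^{1-\sigma}$ for $|x|^\sigma\le8\log\frac1\l$. On these discs $|A'(\zeta)|\le CcA(x)/r(x)$, with $C$ independent of small $c$. So the hypothesis of Lemma \ref{iter} holds with $M\asymp\l A/(r\Omega^2)$. For large $|x|$ this is $O(|\beta'(x)|)$, so its integral is bounded.

For the remaining $x$ in Example \ref{exp} take $r=c|x|$. There $|A(\zeta)|\lesssim e^{-|x|^\sigma/2}\le\l^2e^{-|x|^\sigma/4}$, and the same conclusions hold.

It remains to bound $\Sigma$. For power tails, $r\Omega\gtrsim\jx^{1-d}+\l\jx\gtrsim\nu(\l)$. For exponential tails, $A\gtrsim\sqrt\l$ when $|x|^\sigma\le\frac12\log\frac1\l$, and $r\gtrsim\ell(\l)$ otherwise. In both cases $\Sigma\gtrsim\nu(\l)$.\qed

\section{Eigenvalues}

We first treat the eigenvalues away from the origin. The following lemma is close to the results of \cite{FK,DMY}, but the min-max principle makes its proof short.

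\begin{lemma}\label{bulk}
Let $A\in C^4$ satisfy (H1), and let $I\subset(0,A_0)$ be a compact set of regular values of $A$. Then $E_n=O(\e)$ for $\mu_n\in I$. Under (H3) the same holds for $I=[\mu',A_0)$ with any fixed $\mu'>0$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_n$, $y=\int_0^x(A+\mu)$ and $V=(A-\mu)/(A+\mu)$. By \eqref{pq}, $-\e^2q_{yy}-Vq=0$, and $\int V_+^{1/2}dy=S(\mu)$. The angle $\theta$ runs from $0$ to $(n+\frac12)\pi$ and is increasing at the zeros of $q$. So $q$ has $n$ zeros, and $0$ is the $(n+1)$-st eigenvalue of $-\e^2\partial_y^2-V$.

Composing $V$ with fixed smooth functions, we obtain $W_1\le V\le W_2$ which equal $V$ where $V\ge-\frac13$, are at most $-\frac13$ elsewhere, and are constant where $V\le-\frac12$. Let $\alpha^2=2S(\mu)/\pi$. For $W=W_1$ or $W_2$, let $\zeta(y)$ be the increasing solution of
\begin{equation}\label{liou}
(\alpha^2-\zeta^2)\zeta'^2=W
\end{equation}
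that maps the two turning points to $\pm\alpha$. The substitution $q=\zeta'^{-1/2}f(\zeta)$ gives
$$
\int(\e^2q_y^2-Wq^2)\,dy=\int\big(\e^2f_\zeta^2+(\zeta^2-\alpha^2+\e^2Q)f^2\big)d\zeta .
$$
Here $2|Q|=\zeta'^{-2}\big|\zeta'''/\zeta'-\frac32(\zeta''/\zeta')^2\big|$, which is bounded uniformly for $\mu\in I$ by the appendix.

The form with $W_2$ is nonpositive on a space of dimension $n+1$. The form with $W_1$ is negative definite on no such space. The eigenvalues of $-\e^2\partial_\zeta^2+\zeta^2$ are $(2j+1)\e$. So the min-max principle gives $|(2n+1)\e-\alpha^2|\lesssim\e^2$.
\end{proof}

\subsection{Proof of Theorem \ref{univ}}
(i) Let $T=S(0)/\e\ge1$ and $\mu<A_0$. On each half-line apply Lemma \ref{start} with $x_2=0$ and $\kappa(x_1)=\min(1/T,\kappa(0))$. The two values of $Z(x_1)$ add up to at most $2$. Hence
\begin{equation}\label{logb}
|\delta_++\delta_-|\le\log T+4 ,
\end{equation}
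and \eqref{En} gives the bound.

For sharpness take $\e=\mu=1$, a small $t>0$ and a large integer $K$. Let $A$ be an even step function which on $\R_-$ rises from $0$ through the $K$ heights with $\kappa=\kappa_j=e^{-(K+1-j)t}$, $1\le j\le K$. Choose the length of each step so that $\varphi$ increases by at most $\pi$ along it and ends at $\frac\pi4$ modulo $\pi$. Each jump between two steps multiplies $\tan\varphi$ by $e^{-t}$. It therefore lowers $\delta$ by $\frac\pi4-\arctan e^{-t}=\frac t2+O(t^3)$. Since $A/\omega\le1/\kappa$, we obtain
$$
S(1)-\Theta(1)\ge(K-1)(t-Ct^3)-C,\qquad S(0)\le2\pi\sum_j\kappa_j^{-1}\le C_te^{Kt}.
$$
By Lemma \ref{cont} these inequalities persist, with larger constants, for a nearby potential satisfying (H1).

For large $K$ we have $\Theta(0+)\ge S(1)>\Theta(1)+\pi$. So there is an eigenvalue $\mu_n\le1$ with $\Theta(\mu_n)\le\Theta(1)+\pi$. For it, $E_n\ge S(1)-\Theta(1)-\pi$. Let $K\to\infty$ and then $t\to0$.

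(ii) Let $N(\mu)$ and $N^{\rm WKB}(\mu)$ count the $\mu_n$ and the $\mw$ exceeding $\mu$. Then
$$
\sum_n|\mu_n-\mw|=\int_0^{A_0}|N-N^{\rm WKB}|\,d\mu,\qquad|N-N^{\rm WKB}|\le2+|\delta_+|+|\delta_-|.
$$
We first find an integrable majorant independent of $\e$. Let $\mu$ be a regular value, $B=A'(x_t)$ and $t=x-x_t$. Let $[x_t,x_2]$ be the largest interval on which $A\le2\mu$ and $t\le B/(2\sup|A''|)$. On this interval $A'\asymp B$, and
$$
Z\asymp\frac{(\mu B)^{1/2}t^{3/2}}\e,\qquad f\asymp\frac1Z,\qquad\frac{|f'|}f+\frac{\kappa'}\kappa\lesssim\frac1t .
$$
Let $x_1$ be the point where $Z=1$, or $x_1=x_2$ if $Z(x_2)<1$. Use Lemma \ref{start} up to $x_1$, then \eqref{ibp} on $[x_1,x_2]$, and Lemma \ref{start} again on $[x_2,0]$. Since $\kappa(x_2)\gtrsim\min(1,B)$, this gives $|\delta_-|\lesssim1+\log_+(1/B)$. Moreover
$$
\int_0^{A_0}\log_+\frac1B\,d\mu=\int_{-\infty}^0A'\log_+\frac1{A'}\,dx\le\int_{-\infty}^0\big(|x|A'+e^{-|x|}\big)dx<\infty .
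$$
The same applies to $\delta_+$.

The critical values of $A$, together with $0$, form a compact null set. So it suffices to show that $\int_I|N-N^{\rm WKB}|\to0$ for each compact set $I\subset(0,A_0)$ of regular values. By (i) and the strict monotonicity of $S$, $\max_n|\mu_n-\mw|\to0$. Hence only those $n$ contribute for which both numbers lie in a small compact neighbourhood of $I$. There $|S'|\gtrsim1$, and Lemma \ref{bulk} gives $|\mu_n-\mw|\lesssim\e^2$. The number of terms is $O(1/\e)$.\qed

\subsection{Proof of Theorem \ref{main}}
We first need a rigidity lemma: the WKB phase is exact only for the exponential tail, which corresponds to $w=C/F$.

\begin{lemma}\label{rigid}
Let $w\ge0$ be finite and nonincreasing on $(0,\infty)$, with $w(F)=O(F^{-3/4})$ at infinity. Suppose that for all $\mu,\e>0$ the solution of \eqref{mass} with $m=\mu w$ satisfies
$$
\e\theta(T)-\int_0^T(1-\mu^2w^2)_+^{1/2}dF\to0\qquad(T\to\infty).
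$$
Then $w(F)=C/F$ for some $C\ge0$.
\end{lemma}

\begin{proof}
By \eqref{mass}, the hypothesis says that
\begin{equation}\label{DJ}
\mu\int_0^\infty w\sin2\theta\,dF=J(\mu):=\int_0^\infty\big(1-(1-\mu^2w^2)_+^{1/2}\big)dF .
\end{equation}
The right side does not depend on $\e$. Inserting $1=\e\theta'+\mu w\sin2\theta$ and using the monotonicity of $w$, we get
\begin{equation}\label{far}
\Big|\int_T^\infty w\sin2\theta\,dF\Big|\le\e w(T)+\mu\int_T^\infty w^2dF .
\end{equation}

We claim that $\int_0^1Fw\,dF<\infty$. Put
$$
X(F)=\int_F^1w,\qquad P(t)=\int_0^1(1-e^{-tX(F)})\,dF .
$$
For $\e\ge2$ and $F\le1$ we have $0\le\theta\le\frac12$, so $\theta\le\sin2\theta\le2\theta$. Comparing \eqref{mass} with the two resulting linear equations gives
$$
P(\mu/\e)\le1-\e\theta(1)\le P(2\mu/\e).
$$
By \eqref{DJ} and \eqref{far}, the middle term is $J(\mu)+O(\mu)$ for fixed $\e$ and $\mu\to0$. Taking $\e=2$ and $\e=8$, we find $P(2t)\le P(t)+Ct$ for small $t$. Since $P(0+)=0$, dyadic summation gives $P(t)\le Ct$. By Fatou's lemma, $\int_0^1Fw=\int_0^1X<\infty$.

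Now fix $\e$ and let $\mu\to0$. Then $\theta\to F/\e$ locally uniformly, and $0\le w\sin2\theta\le2Fw/\e$ near $0$. Together with \eqref{far}, this shows that
$$
J(\mu)/\mu\to\int_0^\infty w\sin(2F/\e)\,dF .
$$
So this integral is a constant $G$, independent of $\e$. An integration by parts gives
$$
\int_0^\infty(1-\cos tF)\,(-dw(F))=Gt\qquad(t>0).
$$
Here $-dw$ is a positive measure that integrates $\min(1,F^2)$. Such a measure is determined by this transform, by the uniqueness in the L\'evy-Khintchine formula \cite[Theorem 8.1]{Sa}. Hence $-dw=\frac{2G}\pi F^{-2}dF$.
\end{proof}

We now prove the theorem. For $\mu_n\ge\mu_*/2$, part (i) is Lemma \ref{bulk}. For smaller $\mu_n$, \eqref{En} and Lemma \ref{link} give
\begin{equation}\label{EPhi}
E_n=-\Phi[k_+]-\Phi[k_-]+O(\e).
\end{equation}
Here $k_\pm(0)=\nu_\pm(\mu_n)/\e$ and $\|\log(k_\pm/k_\pm(0))\|\lesssim\gamma^*(\mu_n)$. So (i) follows from Proposition \ref{key} (i)--(iii).

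For (ii), define $\Phi_d(c)=\Phi[ce^{-s/d}]$. This function is continuous, bounded and $O(1/c)$ by Proposition \ref{key}. If it vanished identically, $w=F^{-d/(d-1)}$ would satisfy the hypothesis of Lemma \ref{rigid}, which is impossible.

Under the hypothesis of (ii), $\|\log(k_\pm/k_\pm(0))+s/d_\pm\|\to0$ as $\mu\to0$, and this quantity does not depend on $\e$. By \eqref{EPhi} and Proposition \ref{key} (i), the error in the asserted formula is therefore arbitrarily small when $\e$ is small and $\mu_n\le\mu'$ with $\mu'$ small. For $\mu_n\ge\mu'$ all its terms are $O(\e)$.\qed

\subsection{Proof of Theorem \ref{iff}}
We shall use the following observation. Given $m_j\to0$ and $\e_j'\to0$, there are $\e_j=\e_j'(1+o(1))$ for which $im_j$ is an eigenvalue. Indeed, $\Theta$ is continuous in $\e$, and $\Theta=S(m_j)/\e+O(\log\frac1\e)$ by \eqref{logb}. So $\Theta$ crosses $\frac\pi2+\pi\Z$ when $1/\e$ increases from $1/\e_j'$ by $O(\log(1/\e_j'))$.

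(i) We work on $\R_-$ and regard $\Lambda=Fw(F)$ as a continuous function of $F\in(0,F_0]$, where $F_0=S(0)/2$. We shall prove that
\begin{equation}\label{slow}
\Lambda(Fv)/\Lambda(F)\to1\quad\text{as }F\to0,\text{ locally uniformly in }v>0 .
\end{equation}
Since $dx=\Lambda\,d\log F$ and $A=F/\Lambda$, this implies \eqref{gumbel}.

The decay assumption gives $\Lambda(F)\le2\int_{F/2}^Fw\le2|x(F/2)|\lesssim F^{-1/\tau}$. Fix $N>1/\tau$ and let $Y(v)=\min(v^N,v^{-1/4})$, so that $Y(vv')\ge Y(v)Y(v')$. Call $F$ a \emph{peak} if $\Lambda(Fv)Y(v)\le\Lambda(F)$ for all $0<v\le F_0/F$.

\emph{Step 1: \eqref{slow} holds along every sequence of peaks $F_j\to0$.}
The nonincreasing functions $w_j(v)=w(F_jv)/w(F_j)$ are bounded by $1/(vY(v))$, which equals $v^{-3/4}$ for $v\ge1$. By Helly's theorem we may assume that they converge pointwise to a function $w_\infty$, with $w_\infty(1)=1$.

Fix $\mu,\e>0$ and put $m_j=\mu/w(F_j)\to0$. Choose $\e_j=\e F_j(1+o(1))$ so that $im_j$ is an eigenvalue. In the variable $v=F/F_j$, the angle solves \eqref{mass} with parameter $\e_j/F_j\to\e$ and with $m=\mu w_j$. By \eqref{En}, evenness and our hypothesis, the defect at $x=0$ tends to $0$.

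At $v=T$, with $T$ large, we have $1-\kappa\lesssim\mu T^{-3/4}$. So $\varphi=\theta-\frac\pi4+O(\mu T^{-3/4})$ there. By Lemma \ref{start}, the defect changes by $O(\mu T^{-3/4})$ between this point and $x=0$. Letting $j\to\infty$ and using Lemma \ref{cont}, we obtain for the equation with $m=\mu w_\infty$
$$
\theta(T)-\frac1\e\int_0^T(1-\mu^2w_\infty^2)_+^{1/2}dv=O(\mu T^{-3/4}).
$$
Lemma \ref{rigid} gives $w_\infty=1/v$. The convergence is locally uniform by monotonicity, and this is \eqref{slow} along the sequence.

\emph{Step 2: every small $F$ is close to a peak.}
The function $F'\mapsto\Lambda(F')Y(F'/F)$ tends to $0$ with $F'$. So it attains its maximum $H(F)$ at some $\hat F\in(0,F_0]$. The inequality $Y(vv')\ge Y(v)Y(v')$ shows that $\hat F$ is a peak.

The function $H(F)F^{-1/4}$ is nonincreasing in $F$, being a supremum of such functions. It is unbounded, since otherwise $\Lambda\lesssim F^{1/4}$ and $\int_0^{F_0}w\,dF$, the length of $\R_-$, would be finite. Hence $H(F)F^{-1/4}\to\infty$ as $F\to0$. For $\hat F\ge F$ this quantity equals $\Lambda(\hat F)\hat F^{-1/4}$, so $\hat F\to0$.

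By Step 1, $\Lambda(2^{\pm1}\hat F)/\Lambda(\hat F)\to1$. If $\hat F>2F$ and $F$ is small, the point $\hat F/2$ would therefore give a larger value than $\hat F$. If $\hat F<F/2$, the point $2\hat F$ would. So $\frac12\le\hat F/F\le2$ for small $F$, and \eqref{slow} follows from Step 1.

(ii) If $\gamma\to0$, then $\gamma^*(\mu)\to0$ as $\mu\to0$, and the rule holds uniformly by Theorem \ref{main} (i).

Suppose that the rule holds uniformly. Condition (H4) gives $|A/A'|\le\gamma_0|x|+C$ for large $|x|$, hence $A=O(|x|^{-1/\gamma_0})$. So \eqref{gumbel} follows from (i).

Finally, \eqref{gumbel} means that $\int_0^t\ell(\mu e^s)\,ds=(t+o(1))\Lambda$ as $\mu\to0$, where $\Lambda$ is evaluated at the point where $A=\mu$. The functions $\ell(\mu e^s)/\ell(\mu)$ lie in $\K$ and form a precompact family in $C^1_{\rm loc}$. Each limit has a linear primitive, so it equals $1$. Hence $\gamma(\mu)\to0$.\qed

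\subsection{Proof of Corollary \ref{corev}}
For $\mu\le\mu_*/2$,
$$
-S'(\mu)=2\int_0^{\log(\mu_*/\mu)}\frac{\ell(\mu e^s)}{\sqrt{e^{2s}-1}}\,ds+O(\mu)\asymp\ell(\mu).
$$
For larger $\mu$ we have $-S'\asymp1$ by (H3). Since $|\gamma|\le\gamma_0<1$, it follows that $S(0)-S(\mu)\asymp\nu(\mu)$ and
\begin{equation}\label{conv}
|\mu_n-\mw|\asymp\frac{\e|E_n|}{\ell(M)},\qquad M=\max(\mu_n,\mw).
\end{equation}
The $E_n$ are bounded. So if $\nu(M)\ge K\e$ with a large constant $K$, then $\mu_n\ge M/2$, and Theorem \ref{main} gives
\begin{equation}\label{conv2}
|\mu_n-\mw|\lesssim\frac{\e^2}{M\ell(M)^2}.
\end{equation}

(i) If $\nu(M)\le K\e$, then $M\lesssim\e^{d/(d-1)}$. Otherwise $M\gtrsim\e^{d/(d-1)}$, and \eqref{conv2} gives $\e^2M^{2/d-1}\lesssim\e^{\min(2,d/(d-1))}$.

For the lower bound choose $c$ with $\Phi_d(c)\ne0$. The observation in section 5.3 provides $\e_j\to0$ and eigenvalues with $\nu(\mu_n)/\e_j\to c$. For these, $|E_n|\gtrsim1$ by Theorem \ref{main} (ii), and $M\asymp\e_j^{d/(d-1)}$. Now use \eqref{conv}.

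(ii) If $M\le\e^2$, the upper bound is trivial. If $M\ge\sqrt\e$, it follows from \eqref{conv2}. In between, $|E_n|\lesssim\gamma^*(\mu_n)+\e\lesssim1/\log\frac1\e$, and \eqref{conv} applies.

Let $\sigma\ne1$. By Example \ref{exp}, $e^{-\eta|s|}|\gamma(\mu e^s)/\gamma(\mu)-1|\to0$ uniformly in $s$ as $\mu\to0$. So Proposition \ref{key} (iv) applies with $t_j=\gamma(\mu_n)$, and \eqref{EPhi} gives \eqref{digamma}.

Since the $E_n$ are bounded and $S(0)-S\asymp\nu$, for every small $\e$ there is an eigenvalue with $\nu(\mu_n)\asymp\nu(M)\asymp\e$. For it, \eqref{digamma} and \eqref{conv} give the lower bound.\qed

\section{Application to the focusing nonlinear Schr\"odinger equation}

In the Riemann-Hilbert problem for \eqref{nls}, the eigenvalues enter the jump matrix through the product
$$
P(\l)=\prod_n\frac{\l+i\mu_n}{\l-i\mu_n}.
$$
The soliton ensemble of \cite{KMM} uses instead the product $P_{\rm WKB}$ formed with the $\mw$, and it has $R=0$. In \cite[\S6]{FK} the two sets of data are compared under (A3), (A5) and lower bounds on two auxiliary functions. These hypotheses can be dropped.

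\begin{proposition}
Assume (H1) and (H2), and let $\e\to0$. Then $P/P_{\rm WKB}\to1$ uniformly outside any fixed neighbourhood of $i[-A_0,A_0]$. Moreover $R\to0$ uniformly for real $|\l|\ge\e(\log\frac1\e)^{2+t}$, for any $t>0$, and $R$ is exponentially small for $|\l|\ge\e^\alpha$, for any $\alpha<1$.
\end{proposition}

\begin{proof}
The two products have the same number of factors. At distance at least $\rho$ from the segment, $|\log(P/P_{\rm WKB})|\le2\rho^{-1}\sum_n|\mu_n-\mw|$. This tends to $0$ by Theorem \ref{univ} (ii). The statements on $R$ follow from Theorem \ref{ref1}.
\end{proof}

This is a statement about the direct problem. We do not prove that the solution of \eqref{nls} and the soliton ensemble are close for $t>0$. That requires an analysis of the inverse problem near $\l=0$, and our results show what it must take into account. For regular tails, reflection is in general of order one when $\nu_\pm(\l)\ll\e$. For power tails, the lowest eigenvalues are displaced by amounts comparable to their spacing.

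\appendix
\section{The Liouville transformation}

We show that the function $Q$ in Lemma \ref{bulk} is uniformly bounded. This is a version of a lemma of Olver \cite{O}; see also \cite{HK,DMY}.

Near a simple turning point $y_1$, the Langer variable $\pm|\int_{y_1}^y|W|^{1/2}|^{2/3}$ equals
$$
(y-y_1)\Big(\int_0^1v^{1/2}\,\big|\widetilde W(y_1+v(y-y_1))\big|^{1/2}dv\Big)^{2/3},\qquad\widetilde W(y)=\frac{W(y)}{y-y_1}.
$$
It is therefore a local $C^3$ diffeomorphism. The same is true for $\alpha^2-\zeta^2$, and $\zeta$ is the composition of one of these maps with the inverse of the other. Away from the turning points, \eqref{liou} bounds the derivatives of $\zeta$ directly. For large $|y|$, $W$ is constant and $Q=O(\zeta^{-2})$.

It remains to consider, under (H3), a small fixed neighbourhood of two coalescing turning points. After a translation they are $\pm a$, and $W=(a^2-y^2)P(y)^2$ for $|y|\le y_0$. Here $P^2$ is minus a second divided difference of $W\in C^5$. So $P$ is bounded below and bounded in $C^3$, uniformly in $a$. Let $c$ be the mean of $P$ on $[-a,a]$ with weight $(a^2-y^2)^{1/2}$, so that $\alpha^2=ca^2$. We solve
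\begin{equation}\label{G}
(a^2-y^2)G'-3yG=P-c ,
\end{equation}
where both $c$ and $G$ depend linearly on $P$.

For $P=1,\,y,\,y^2$ the solutions are $G=0,\,-\frac13,\,-\frac y4$. Subtracting a Taylor polynomial, we are left with the case $|P^{(j)}|\lesssim|y|^{3-j}$ for $j\le3$, in which $c=O(a^3)$. For $y>-a$ the solution regular at $a$ is
$$
G=-(a+y)^{-3/2}\int_0^1v^{1/2}\big(2a+v(y-a)\big)^{1/2}\big(P(a+v(y-a))-c\big)dv .
$$
There is a symmetric formula for $y<a$, and the two agree on $(-a,a)$ by the choice of $c$. Since $2a+v(y-a)\ge v(a+y)$, differentiating the first formula for $y\ge0$ and the second for $y\le0$ gives $|G^{(j)}|\lesssim(a+|y|)^{2-j}$ for $j\le3$. Thus, for the original $P$, the functions $G$, $G'$, $G''$ and $(a+|y|)G'''$ are bounded.

Now put $\zeta=\sqrt c\,\big(y+(a^2-y^2)H\big)$. By \eqref{G}, the integrated form of \eqref{liou} is
$$
\int_0^H\big(1-2yv-(a^2-y^2)v^2\big)^{1/2}dv=G(y)/c .
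$$
For small $a$ and $y_0$, the implicit function theorem expresses $H$ as a smooth function of $(y,a,G/c)$. So $H$ obeys the same bounds as $G$. Hence $\zeta'\asymp1$, and $\zeta''$ and $\zeta'''$ are bounded. This proves that $Q$ is bounded.

\begin{thebibliography}{99}
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{BC} F. Brau, F. Calogero, Upper and lower limits for the number of S-wave bound states in an attractive potential, arXiv:math-ph/0210046.
\bibitem{CDST} O. Costin, R. Donninger, W. Schlag, S. Tanveer, Semiclassical low energy scattering for one-dimensional Schr\"odinger operators with exponentially decaying potentials, Ann. Henri Poincar\'e 13 (2012).
\bibitem{DMY} J. Dong, P. D. Miller, G. Young, Rigorous methods for Bohr-Sommerfeld quantization rules, arXiv:2505.05342.
\bibitem{FR} H. Friedrich, P. Raab, Near-threshold quantization and scattering for deep potentials with attractive tails, Phys. Rev. A 77 (2008), 012703.
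\bibitem{FHK} S. Fujii\'e, N. Hatzizisis, S. Kamvissis, Semiclassical WKB problem for the non-self-adjoint Dirac operator, arXiv:2603.09204.
\bibitem{FK} S. Fujii\'e, S. Kamvissis, Semiclassical WKB problem for the non-self-adjoint Dirac operator with analytic potential, arXiv:1904.05697.
\bibitem{HK} N. Hatzizisis, S. Kamvissis, Semiclassical WKB problem for the non-self-adjoint Dirac operator with a decaying potential, arXiv:2003.13584.
\bibitem{HK2} N. Hatzizisis, S. Kamvissis, Semiclassical WKB problem for the non-self-adjoint Dirac operator with a multi-humped decaying potential, arXiv:2106.07253.
\bibitem{KMM} S. Kamvissis, K. T.-R. McLaughlin, P. D. Miller, \emph{Semiclassical Soliton Ensembles for the Focusing Nonlinear Schr\"odinger Equation}, Princeton University Press, 2003.
\bibitem{KLL} Y. Kim, L. Lee, G. D. Lyng, The WKB approximation of semiclassical eigenvalues of the Zakharov-Shabat problem, arXiv:1310.4145.
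\bibitem{KS} M. Klaus, J. K. Shaw, Purely imaginary eigenvalues of Zakharov-Shabat systems, Phys. Rev. E 65 (2002), 036607.
\bibitem{KS2} M. Klaus, J. K. Shaw, On the eigenvalues of Zakharov-Shabat systems, SIAM J. Math. Anal. 34 (2003).
\bibitem{Ne} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984).
\bibitem{O} F. W. J. Olver, Second-order linear differential equations with two turning points, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).
\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, Soviet Phys. JETP 34 (1972).
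\end{thebibliography}

\end{document}
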